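\documentclass[a4paper,12pt,oneside]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lettrine}
\usepackage[hidelinks]{hyperref}
\KOMAoptions{DIV=11}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}
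\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sel}{Sel}

\title{Linear congruences of Hurwitz class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\noindent
\textbf{Abstract:}
Beckwith, Raum, and Richter showed that a Ramanujan-type congruence for Hurwitz class numbers modulo a prime $\ell>3$ spreads from an arithmetic progression to its square class. We study all congruences $\sum_i c_iH(a_in+b_i)\equiv c \pmod m$, with any number of terms and any modulus. For odd $m$ we prove that each of them is a formal consequence of the Hurwitz class number formula. For arbitrary $m$ we prove a square class theorem, and we determine all Ramanujan-type congruences through a formula for the greatest common divisor of the Hurwitz class numbers on a progression. Finally, we reduce every linear congruence, holomorphic or not, to a finite check whose length does not depend on $m$.
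\\[.3\baselineskip]
\textsf{\textbf{Hurwitz class numbers}} {\tiny$\blacksquare$}
\textsf{\textbf{linear congruences}} {\tiny$\blacksquare$}
\textsf{\textbf{R\'edei matrices}}
\\[.2\baselineskip]
\textsf{\textbf{MSC Primary: 11E41}} {\tiny$\blacksquare$}
\textsf{\textbf{MSC Secondary: 11F33, 11F37, 11R29}}
\end{abstract}

\lettrine[lines=2,nindent=.2em]{\bfseries T}{he} Hurwitz class number $H(x)$ is the product of a global and an elementary factor. Let $K_x=\QQ(\sqrt{-x})$ have discriminant $-D$, write $x=Df^2$, and let $f_p$ be the $p$-part of $f$. Then
\begin{gather}
\label{eq:formula}
  H(x)=H(D)\,\phi(x),\qquad
  \phi(x)=\prod_p\phi_p(x),\qquad
  \phi_p(x)=\sigma_1(f_p)-\leg{-D}{p}\,\sigma_1(f_p/p),
\end{gather}
and $H(D)$ is the class number $h(K_x)$ if $D>4$. The elementary factor produces Ramanujan-type congruences such as $H(27n+9)\equiv0\pmod5$. This paper asks which congruences the global factor can add.

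Beckwith, Raum, and Richter~\cite{BRR20,BRR22} studied congruences $H(an+b)\equiv 0\pmod\ell$ for primes $\ell>3$. In~\cite{BRR22} they proved that $\ell\mid b$ in the non-holomorphic case, where $-b$ is a square modulo $a$, and that every such congruence persists on $a\ZZ+bu^2$ for $\gcd(u,a)=1$. They predicted that all of these congruences come from a single factor $\phi_p$, and later confirmed this for the non-holomorphic ones~\cite{BRR24}. Square class theorems for weakly holomorphic modular forms are due to Radu~\cite{Radu} and Raum~\cite{Raum}.

We drop the restrictions to one term and to prime moduli. A \emph{linear congruence} modulo $m\in\ZZ_{\ge1}$ is a congruence
\begin{gather}
\label{eq:linear}
  \sum_{i=1}^s c_i\,H(a_in+b_i)\equiv c\pmod m
  \qquad\text{for all sufficiently large } n,
\end{gather}
where $a_i\in\ZZ_{\ge1}$ and $b_i,c_i,c\in\ZZ$. Here a rational number is $0$ modulo $m$ if its order at each prime $p\mid m$ is at least $\ord_p(m)$. Our first result says that for odd $m$ every linear congruence survives when the class numbers of the fields are replaced by independent variables.

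\begin{maintheorem}
\label{thm:odd}
Let $m$ be odd. Then~\eqref{eq:linear} holds if and only if $c\equiv0\pmod m$ and
\begin{gather}
\label{eq:formal}
  \sum_{i\,:\,K_{a_in+b_i}=K} c_i\,\phi(a_in+b_i)\equiv0\pmod m
\end{gather}
for every imaginary quadratic field $K$ and every $n$ for which all $a_in+b_i$ are positive. If $3\mid m$ and $K=\QQ(\sqrt{-3})$, the modulus in~\eqref{eq:formal} is to be replaced by $3m$.
\end{maintheorem}

The last sentence accounts for $H(3)=\frac13$. For even $m$ the statement is false, as the following examples show:
\begin{align}
\label{eq:example-one}
  H(64n+56)\equiv H(100n+55)&\equiv0\pmod4,\\
\label{eq:example-two}
  H(64n+24)-(-1)^n\,6H(8n+3)&\equiv0\pmod8.
\end{align}
To describe what happens in general, we collect the terms of~\eqref{eq:linear} for which $b_i/a_i$ has a given value $b/a$, written in lowest terms with $a>0$. We call their sum a \emph{homogeneous part} of~\eqref{eq:linear}. It has the form $\Phi(an+b)$, where after renumbering
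\begin{gather}
\label{eq:homogeneous}
  \Phi(x)=\sum_{i=1}^s c_i\,H(t_ix),\qquad t_i\in\ZZ_{\ge1},\qquad T:=\lcm(t_1,\dots,t_s).
\end{gather}
For any $a\ge1$ and $b$, we say that $\Phi$ \emph{vanishes modulo $m$ on $a\ZZ+b$} if $\Phi(x)\equiv0\pmod m$ for all positive $x\in a\ZZ+b$. We call $\Phi$ \emph{pure} if all $t_i/t_j$ are rational squares. Sorting the $t_i$ by their classes in $\QQ^\times/\QQ^{\times2}$ writes any $\Phi$ as the sum of its \emph{pure parts}.

\begin{maintheorem}
\label{thm:square}
Let $m\ge1$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item The congruence~\eqref{eq:linear} holds if and only if $c\equiv0\pmod m$ and each homogeneous part vanishes modulo $m$ on its progression.
\item Suppose that $\Phi$ vanishes modulo $m$ on $a\ZZ+b$, and let $u>0$ be co-prime to $2aT$. Then
\begin{gather*}
  \Phi^u(x):=\sum_{i=1}^s c_i\,\leg{t_i}{u}\,H(t_ix)
\end{gather*}
vanishes modulo $m$ on $a\ZZ+bu^2$, and so does $2\Phi$.
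\item Suppose that $\Phi$ vanishes modulo $m$ on $a\ZZ+b$, and let $\Phi'$ be a pure part of $\Phi$. Then $2^{1+\lfloor\log_2s\rfloor}\,\Phi'$ vanishes modulo $m$ on $a\ZZ+b$.
\end{enumerate}
\end{maintheorem}

For $\Phi=H$, part~(ii) extends the square class theorem of~\cite{BRR22} to every modulus. Our proof uses no modular forms. Example~\eqref{eq:example-two} shows that the Jacobi symbols in~(ii) are needed, and that the factor in~(iii) is optimal for $s=2$.

It remains to treat pure sums, which include all Ramanujan-type congruences. Let $S$ be a finite set of primes containing $2$, and put $\phi_S=\prod_{p\in S}\phi_p$. For imaginary quadratic fields we write $K'\sim_SK$ if $K'\otimes\QQ_p\cong K\otimes\QQ_p$ for all $p\in S$. If $K$ has discriminant $-D$, let $R$ be the set of primes in $S$ that divide $D$, and set
\begin{gather*}
  M_S(K)=\big([p',-D]_p\big)_{p,p'\in R},\qquad e_S(K)=2\,\#R-\rk M_S(K),
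\end{gather*}
where $[\,\cdot\,,\cdot\,]_p\in\FF_2$ is the additive Hilbert symbol. Call $K'\sim_SK$ \emph{exceptional} if it is unramified outside $S$ or equal to $\QQ(\sqrt{-3})$. There are at most two such fields. We define $g_S(K)$ as the greatest common divisor of $2^{e_S(K)}$ and the numbers $H(D')$, where $-D'$ runs through their discriminants. By the greatest common divisor of rational numbers we mean the non-negative generator of the group that they span.

\begin{maintheorem}
\label{thm:pure}
Let $m\ge1$ be arbitrary, let $\Phi$ be pure, and let $S$ be the set of primes dividing $2aT$. Then $\Phi$ vanishes modulo $m$ on $a\ZZ+b$ if and only if
\begin{gather*}
  g_S(K_{t_1x})\sum_{i=1}^sc_i\,\phi_S(t_ix)\equiv0\pmod m
  \qquad\text{for all positive }x\in a\ZZ+b.
\end{gather*}
In particular, suppose that $b>0$, that $\ord_p(a)>\ord_p(b)$ for all $p\mid a$, and that $\ord_2(a)\ge\ord_2(b)+3$. Then, with $S$ the set of primes dividing $a$,
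\begin{gather*}
  \gcd\big\{H(an+b)\,:\,n\ge0\big\}=g_S(K_b)\,\phi_S(b).
\end{gather*}
\end{maintheorem}

Theorems~\ref{thm:square} and~\ref{thm:pure} determine the moduli of a linear congruence up to a power of $2$ that is at most $2s$. The next result removes this ambiguity by a finite computation. It is a Sturm bound that remains valid when the generating series is only mock modular.

\begin{maintheorem}
\label{thm:finite}
There is an effectively computable absolute constant $C$ with the following property. Let $m\ge1$ be arbitrary and let $\Phi$ be as in~\eqref{eq:homogeneous}. If $\Phi(x)\equiv0\pmod m$ for all $x\in a\ZZ+b$ with $0<x\le C(aT)^{12}$, then $\Phi$ vanishes modulo $m$ on $a\ZZ+b$.
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The case of one term and a prime modulus $\ell>3$ gives the prediction of~\cite{BRR22}; see Corollary~\ref{cor:prime}.
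\item On both progressions in~\eqref{eq:example-one} we have $\#R=1$, $M_S=0$, $\phi_S=1$, and no exceptional field. So both greatest common divisors equal $4$.
\item For even $m$ we have no closed description of the congruences that, like~\eqref{eq:example-two}, link different pure parts, although Theorem~\ref{thm:finite} decides each of them. We also do not know whether the factor in Theorem~\ref{thm:square}(iii) is optimal for $s\ge4$. Congruences of this kind for fundamental discriminants are classical; see~\cite{HW,Pizer}.
\item All our congruences are imposed on whole progressions. We make no claim about congruences that are imposed only on the fundamental discriminants in a progression.
\end{enumerate}
\end{mainremark}

Theorems~\ref{thm:odd} and~\ref{thm:pure} require fields with given completions and class number prime to a given odd prime $\ell$. Bruinier~\cite{Bruinier} and Wiles~\cite{Wiles15} construct such fields under restrictions on the primes in $S$ modulo $\ell$, the paper~\cite{BRR24} treats split conditions, and the recent general bound of Ho\`ang~\cite{Hoang} over totally real fields starts from a coefficient known to be nonzero modulo $\ell$. We can afford no such restriction, so we include a proof of what we need. Like Hartung~\cite{Hartung} and Wiles, we use a trace formula. We combine it with the auxiliary primes of Ramakrishna~\cite{Ramakrishna}, which Khare~\cite{Khare} used to produce newforms without congruences.

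Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:square} contains the proof of Theorem~\ref{thm:square}. In Section~\ref{sec:gcd} we compute the greatest common divisor of the class numbers of fields with prescribed completions, and in Section~\ref{sec:proofs} we prove the remaining theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Hurwitz class numbers}

For~\eqref{eq:formula} see~\cite{Cohen}. We let $\sigma_1$ vanish on non-integers. If $-x$ is not a discriminant, then $f_2=\frac12$ and both sides of~\eqref{eq:formula} are zero. The integer $\phi_p(x)$ depends only on the coset $x\,\ZZ_p^{\times2}$, and $6H(x)\in\ZZ$ for $x>0$. For a prime $r\nmid2x$ we obtain
\begin{gather}
\label{eq:hecke}
  H(xr^2)=\Big(1+r-\leg{-x}{r}\Big)H(x).
\end{gather}
By Zagier~\cite{Zagier}, the series $\sum_{x\ge0}H(x)e^{2\pi ix\tau}$ is the holomorphic part of a harmonic Maass form $E_{3/2}$ of weight $\frac32$ and moderate growth for $\Ga_0(4)$. Its non-holomorphic Fourier terms have indices $-k^2$ with $k\in\ZZ$.

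\subsection{A theorem of R\'edei}

Let $K$ be imaginary quadratic of discriminant $-D$, and let $\nu$ be the number of primes dividing $D$. The R\'edei matrix of $K$ is $M(K)=([p',-D]_p)_{p,p'\mid D}$, with rows indexed by $p$. The class group of $K$ has $2$-rank $\nu-1$ and $4$-rank $\nu-1-\rk M(K)$; see~\cite{Stevenhagen}. Hence
\begin{gather}
\label{eq:redei}
  \ord_2h(K)\ge2(\nu-1)-\rk M(K),\quad\text{with equality if }\rk M(K)=\nu-1.
\end{gather}

\subsection{Newforms and quaternion algebras}
\label{ssec:newforms}

Fix a prime $\ell\ge5$ and an embedding $\overline\QQ\subset\overline\QQ_\ell$. Write $G_p\supset I_p$ for decomposition and inertia groups in $G_\QQ$, $\epsilon$ for the $\ell$-adic cyclotomic character, and $\omega$ for its reduction. All newforms have weight $2$ and trivial character. A newform $g$ of level $N_g$ has an $\ell$-adic representation $\rho_g$ of determinant $\epsilon$, with semisimple reduction $\rhobar_g$. We use the following facts~\cite[Theorem~3.1]{DDT}.
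\begin{enumerate}[label=(G\arabic*),leftmargin=3.5em]
\item For $p\ne\ell$, the conductor exponent of $\rho_g$ at $p$ is $\ord_p(N_g)$. For $p\nmid\ell N_g$, the trace of $\rho_g(\mathrm{Frob}_p)$ is the eigenvalue of the Hecke operator $\mathrm T_p$.
\item If $p\,\|\,N_g$, where $p=\ell$ is allowed, then $\rho_g|_{G_p}\cong\delta\otimes\begin{psmatrix}\epsilon&*\\0&1\end{psmatrix}$ with $\delta$ unramified and $\delta^2=1$.
\item If $\ell\nmid N_g$, then $\rhobar_g|_{G_\ell}$ comes from a finite flat group scheme over $\ZZ_\ell$.
\end{enumerate}

Let $B$ be a definite quaternion algebra over $\QQ$, and let $U\subset\widehat B^\times$ be a compact open subgroup containing $\widehat\ZZ^\times$. The set $X_U=B^\times\backslash\widehat B^\times/U$ is finite, and the groups $B^\times\cap xUx^{-1}$ have order dividing $24$. By Jacquet--Langlands~\cite{JL}, the space of functions on $X_U$ is $\bigoplus_\pi\pi^U$, with each $\pi$ occurring once. Here $\pi$ runs through the characters $\eta\circ\nrd$ with $\eta^2=1$ and the transfers of the newforms that are in the discrete series at all primes where $B$ ramifies. Suppose that $\pi$ is the transfer of $g$ and that $p\,\|\,N_g$. If $B$ ramifies at $p$, then $\pi_p$ is an unramified character of order at most $2$. Otherwise $\pi_p$ has a unique line fixed by the Iwahori subgroup, and the double coset of $\diag(p,1)$ acts on it by $\pm1$.

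\section{Linear congruences on square classes}
\label{sec:square}

We separate the homogeneous parts by passing to a subprogression on which all but one of them satisfy Ramanujan-type congruences. Formula~\eqref{eq:hecke} then leads back to the full progression.

\begin{proof}[Proof of Theorem~\ref{thm:square}(i)]
The conditions are clearly sufficient. Assume~\eqref{eq:linear}, and let $\beta_1,\dots,\beta_J$ be the distinct values of $b_i/a_i$. Write $\beta_1=b/a$ in lowest terms, let $\Phi(an+b)$ be the corresponding homogeneous part, and fix a positive $x_0\in a\ZZ+b$. It suffices to show that $c\equiv\Phi(x_0)\equiv0\pmod m$.

Let $M$ be a positive multiple of $24\,m\,x_0\prod_ia_i$ and of the numerators of all $\beta_j-\beta_k$ with $j\ne k$. Choose distinct primes $r_1,\dots,r_J\equiv1\pmod M$, and consider the conditions
\begin{gather}
\label{eq:kill}
  n+\beta_j\equiv r_j^{12m-1}\pmod{r_j^{12m}}.
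\end{gather}
Suppose that $n$ is large and satisfies~\eqref{eq:kill} for some $j$. If $b_i/a_i=\beta_j$, then $a_in+b_i$ has order $12m-1$ at $r_j$, and so
\begin{gather*}
  \phi_{r_j}(a_in+b_i)=\sigma_1\big(r_j^{6m-1}\big)\equiv0\pmod{6m}.
\end{gather*}
Thus the $j$th homogeneous part is $0$ modulo $m$ at $n$. Imposing~\eqref{eq:kill} for all $j$ gives $c\equiv0\pmod m$. Imposing it for $j\ge2$ only defines a class $n_1$ modulo $P=\prod_{j\ge2}r_j^{12m}$, and $\Phi(an+b)\equiv0\pmod m$ for all large $n$ in that class.

Put $x_1=an_1+b$, so that $x_1\equiv a(\beta_1-\beta_j)\pmod{r_j}$ for $j\ge2$. By quadratic reciprocity, $-1$ and all primes dividing $M$ are squares modulo $r_j$. Hence $x_0$ and $x_1$ are squares of units modulo $P$. We can therefore choose a large prime $r\equiv1\pmod M$ with $x_0r^2\equiv x_1\pmod P$. Then $x_0r^2=an+b$ with $n\equiv n_1\pmod P$. Since $4t_ix_0\mid M$, we have $\leg{-t_ix_0}{r}=1$, and~\eqref{eq:hecke} yields
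\begin{gather*}
  0\equiv\Phi(x_0r^2)=r\,\Phi(x_0)\equiv\Phi(x_0)\pmod m.\qedhere
\end{gather*}
\end{proof}

The square class statement rests on the fact that the character of an imaginary quadratic field is odd.

\begin{proof}[Proof of Theorem~\ref{thm:square}(ii)]
Let $x\in a\ZZ+bu^2$ be positive, and put $M=24\,a\,m\,T\,x$. Choose primes $r,r'\nmid M$ with
\begin{gather*}
  ur\equiv1\pmod{4aT}\qquad\text{and}\qquad r'\equiv-r\pmod M.
\end{gather*}
Both $xr^2$ and $xr'^2$ lie in $a\ZZ+b$. With $\kappa=\leg{-x}{r}$ we have
\begin{gather*}
  \leg{-t_ix}{r}=\kappa\leg{t_i}{u}\qquad\text{and}\qquad\leg{-t_ix}{r'}=-\kappa\leg{t_i}{u}.
\end{gather*}
Hence~\eqref{eq:hecke} gives
\begin{gather*}
  (1+r)\Phi(x)-\kappa\,\Phi^u(x)\equiv0\equiv(1+r')\Phi(x)+\kappa\,\Phi^u(x)\pmod m.
\end{gather*}
Adding these congruences and using $6m\mid r+r'$, we find that $2\Phi(x)\equiv0\pmod m$. Since $1+r$ is even, the first one then shows that $\Phi^u(x)\equiv0\pmod m$.
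\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}(iii)]
We apply~(ii) first to $\Phi$ and $u$, and then to $\Phi^u$ and an inverse of $u$ modulo $4aT$. This shows that $2\Phi^u$ vanishes modulo $m$ on $a\ZZ+b$ for every $u>0$ co-prime to $2aT$. Taking integral linear combinations, we see that the same holds for
\begin{gather}
\label{eq:projector}
  2\sum_{i=1}^sc_i\prod_{k=1}^j\Big(1+\leg{t_1t_i}{u_k}\Big)H(t_ix),
\end{gather}
for any such $u_1,\dots,u_j$. We may assume that $\Phi'$ contains the term $i=1$.

We choose the $u_k$ successively. Let $y_k$ be the number of $i$ for which $t_1t_i$ is not a square and has Jacobi symbol $1$ at $u_1,\dots,u_k$. Each of these symbols equals $1$ on exactly half of $(\ZZ/4aT\ZZ)^\times$, and all of them equal $1$ at $u=1$. If $y_k>0$, averaging therefore provides $u_{k+1}$ with $y_{k+1}<y_k/2$, that is, $y_{k+1}+1\le(y_k+1)/2$. Since $y_0+1\le s$, we reach $y_j=0$ with $2^j\le s$. Then~\eqref{eq:projector} equals $2^{j+1}\Phi'(x)$.
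\end{proof}

\begin{corollary}
Let $a,b,m\ge1$ and $k\ge2$. If the sequence $6H(an+b)$ modulo $m$, for $n\ge0$, is $k$-automatic, then it is identically zero.
\end{corollary}

\begin{proof}
Let $x_0=an_0+b$ with $n_0\ge0$. An automatic sequence has finite $k$-kernel, so there are $e\ne e'$ with $6H(ak^en+x_0)\equiv6H(ak^{e'}n+x_0)\pmod m$ for all $n\ge0$. The two sides are different homogeneous parts, and Theorem~\ref{thm:square}(i) gives $6H(x_0)\equiv0\pmod m$.
\end{proof}

\begin{remark}
We verify~\eqref{eq:example-two}. Let $\theta(q)=\sum_{k\in\ZZ}q^{k^2}$ and $\psi(q)=\sum_{k\ge0}q^{k(k+1)/2}$. Their product expansions give
\begin{gather*}
  \psi(q)^2=\theta(q)\psi(q^2),\quad
  \psi(q)\theta(-q)=\psi(-q)\theta(-q^2),\quad
  \theta(q)\theta(-q)=\theta(-q^2)^2.
\end{gather*}
By Gauss, $8n+3$ and $16n+6$ have $24H(8n+3)$ and $12H(64n+24)$ representations as sums of three squares. So $3H(8n+3)$ is the $n$th coefficient of $\psi(q)^3$, and $\frac12H(64n+24)$ is the $2n$th coefficient of $\psi(q)^2\psi(q^4)$. The latter is the $n$th coefficient of
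\begin{gather*}
  \theta(q^2)\psi(q)\psi(q^2)=\psi(-q)^3\,\frac{\theta(-q^4)^2}{\theta(-q)^2}\equiv\psi(-q)^3\pmod4,
\end{gather*}
which proves~\eqref{eq:example-two}. Thus $H(8x)-6H(x)$ vanishes modulo $8$ on $16\ZZ+3$, while on $16\ZZ+3\cdot3^2$ it is $H(8x)+6H(x)$ that vanishes. The sign matters, since $H(88)-6H(11)=-4$. As $H(24)=2$, the factor $4$ in Theorem~\ref{thm:square}(iii) cannot be lowered.
\end{remark}

\section{Class numbers of fields with prescribed completions}
\label{sec:gcd}

Throughout this section, $S$ is a finite set of primes containing $2$, and $K$ is an imaginary quadratic field of discriminant $-D$.

\begin{proposition}
\label{prop:gcd}
The greatest common divisor of the numbers $H(D')$, where $-D'$ runs through the discriminants of all $K'\sim_SK$, equals $g_S(K)$.
\end{proposition}

We have $H(D')=h(K')$ unless $K'$ is exceptional. Proposition~\ref{prop:gcd} therefore follows, one prime at a time, from the next two statements.

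\begin{proposition}
\label{prop:two}
The minimum of $\ord_2h(K')$ over all non-exceptional $K'\sim_SK$ is $e_S(K)$.
\end{proposition}

\begin{proposition}
\label{prop:ell}
For every odd prime $\ell$ there is $K'\sim_SK$ with $\ell\nmid h(K')$.
\end{proposition}

\subsection{The prime 2}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $M=M_S(K)$ and $t=\#R$. Let $K'=\QQ(\sqrt{-d})\sim_SK$ with $d$ square-free, and suppose that $q_0,\dots,q_k$ with $k\ge0$ are the primes outside $S$ that ramify in $K'$. They all divide $d$. The rows of $M(K')$ sum to zero by the product formula. The columns indexed by the primes dividing $d$ sum to zero, since $[d,-d]_p=0$. Deleting the row and the column of $q_0$ thus preserves the rank, and leaves a square matrix
\begin{gather}
\label{eq:border}
  \begin{pmatrix}M&M_1\\M_2&*\end{pmatrix},\qquad
  M_1=\big([q_j,-D]_p\big)_{p,j},\qquad
  M_2=\big([p',q_j]_{q_j}\big)_{j,p'},
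\end{gather}
of size $t+k$. Its rank is at most $\rk M+2k$. Now~\eqref{eq:redei} gives
\begin{gather*}
  \ord_2h(K')\ge2(t+k)-\rk M-2k=e_S(K).
\end{gather*}

To attain this bound, take $k=t-\rk M$. Consider the $\FF_2$-vector space $V=\prod_{p\in S}\ZZ_p^\times/\ZZ_p^{\times2}$. Each of its elements is represented by infinitely many primes $q$. Define linear maps
\begin{align*}
  \alpha_1&:V\to\coker M,& q&\mapsto\big([q,-D]_p\big)_{p\in R},\\
  \alpha_2&:V\to(\ker M)^\vee,& q&\mapsto\Big(y\mapsto\sum_{p'\in R}y_{p'}\,[p',q]_q\Big).
\end{align*}
The first is onto, because for $p\in R$ some $p$-adic unit is not a norm from $K\otimes\QQ_p$. The second is well defined and onto, because $q\mapsto\leg{p'}{q}$, for $p'\in R$, are independent characters of $V$. Both kernels have codimension $k$. Two subspaces of equal dimension have a common complement, since a vector space is never the union of two proper subspaces. Let $q_1,\dots,q_k\notin S$ be primes representing a basis of a common complement.

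Let $d_0$ be the product of the $p\in S$ with $\ord_p(D)$ odd. Choose a further prime $q_0>3$ outside $S$ such that $d=d_0q_0q_1\cdots q_k$ lies in $D\,\QQ_p^{\times2}$ for all $p\in S$. Then $K'=\QQ(\sqrt{-d})\sim_SK$ is not exceptional. Suppose that $(y,z)$ is in the kernel of~\eqref{eq:border}. Then $M_1z$ vanishes in $\coker M$, so $z=0$. Hence $y\in\ker M$ is annihilated by the basis $\alpha_2(q_1),\dots,\alpha_2(q_k)$, so $y=0$. The matrix is invertible, and~\eqref{eq:redei} gives $\ord_2h(K')=t+k=e_S(K)$.
\end{proof}

\subsection{A newform without congruences}

For $\ell=3$, Proposition~\ref{prop:ell} follows from Bhargava--Varma~\cite{BV}: the $3$-torsion subgroup of the class group has average size $2$ over the imaginary quadratic fields with prescribed completions at finitely many primes. From now on let $\ell\ge5$. We enlarge $S$ so that $\ell\in S$, and we fix a prime $p_0\notin S$.

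\begin{lemma}
\label{la:curve}
There is an elliptic curve $E/\QQ$ whose minimal discriminant is square-free and divisible by $P=p_0\prod_{p\in S}p$, and for which $\rhobar:G_\QQ\to\GL_2(\FF_\ell)$, the representation on $E[\ell]$, is surjective.
\end{lemma}

\begin{proof}
The curve $y^2+xy=x^3+Pk$ has $c_4=1$ and discriminant $-Pk(1+432Pk)$. This is square-free for a set of integers $k$ of positive density. The $j$-invariant has degree $2$ in $k$. So over $\QQ(k)$ the Galois image has index at most $2$ in $\GL_2(\FF_\ell)/\{\pm1\}$. Since $\SL_2(\FF_\ell)$ is perfect and the determinant is onto, the image is $\GL_2(\FF_\ell)$. By Hilbert's irreducibility theorem the same holds over $\QQ$ for all $k$ outside a set of density zero.
\end{proof}

Let $N_0$ be the conductor of $E$, which is the absolute value of its minimal discriminant. For $p\mid N_0$ the Tate parameter has valuation $1$. Hence
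\begin{gather}
\label{eq:local-shape}
  \rhobar|_{G_p}\cong\delta_p\otimes\begin{pmatrix}\omega&*\\0&1\end{pmatrix},
  \qquad\delta_p\text{ unramified},\quad\delta_p^2=1,
\end{gather}
is a non-split extension, which is ramified if $p\ne\ell$ and not finite flat if $p=\ell$~\cite[Proposition~2.12]{DDT}. We say that a newform $g$ \emph{lifts} $\rhobar$ if $\rhobar_g\cong\rhobar\otimes\overline\FF_\ell$. By~(G1) and~(G3),
\begin{gather}
\label{eq:level}
  N_0\mid N_g\qquad\text{whenever $g$ lifts $\rhobar$.}
\end{gather}

Call a prime $q\nmid N_0$ \emph{auxiliary} if $\rhobar(\mathrm{Frob}_q)$ is conjugate to $\diag(2,1)$. Then $q\equiv2\pmod\ell$, and~\eqref{eq:local-shape} holds with $\delta_q=1$ and $*=0$. Let $W$ be the module of trace zero endomorphisms of $E[\ell]$. If $p\mid N_0$ or $p$ is auxiliary, let $W_p\cong\FF_\ell(1)$ be the strictly upper triangular matrices with respect to~\eqref{eq:local-shape}, and let $L_p$ be the image of $H^1(G_p,W_p)$ in $H^1(G_p,W)$. For a finite set $Q$ of auxiliary primes put $N_Q=N_0\prod_{q\in Q}q$. Let $\Sel_Q\subset H^1(G_\QQ,W)$ consist of the classes that lie in $L_p$ for $p\mid N_Q$ and are unramified at all other primes.

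\begin{lemma}
\label{la:selmer}
There is a finite set $Q$ of auxiliary primes with $\Sel_Q=0$.
\end{lemma}

\begin{proof}
We follow Ramakrishna's method~\cite{Ramakrishna}. Write $h^i=\dim H^i(G_p,\,\cdot\,)$. The long exact sequence for $W_p\subset W$ gives
\begin{gather*}
  \dim L_p-h^0(W)=h^1(W_p)-h^0(W_p)-h^0(W/W_p).
\end{gather*}
By local duality and the Euler characteristic formula, $h^1(W_p)-h^0(W_p)$ is $1$ for $p\ne\ell$ and $2$ for $p=\ell$. The class of $\diag(1,-1)$ shows that $h^0(W/W_p)\ge1$. So $\dim L_p-h^0(W)$ is at most $0$ for $p\ne\ell$ and at most $1$ for $p=\ell$. The corresponding term at the real place is $-1$, as $\rhobar$ is odd. Let $\Sel_Q^*\subset H^1(G_\QQ,W(1))$ be defined by the orthogonal local conditions. Since $W$ and $W(1)$ have no $G_\QQ$-invariants, the Greenberg--Wiles formula~\cite[\S2.3]{DDT} states that $\dim\Sel_Q-\dim\Sel_Q^*$ is the sum of these local terms. Hence $\dim\Sel_Q\le\dim\Sel_Q^*$.

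Suppose that $\Sel_Q\ne0$, and choose nonzero $\xi\in\Sel_Q$ and $\xi^*\in\Sel_Q^*$. We will find an auxiliary prime that makes the Selmer group smaller. The groups $H^1(\GL_2(\FF_\ell),W)$ and $H^1(\GL_2(\FF_\ell),W(1))$ vanish. Indeed, they inject into the torus invariants in the cohomology of the unipotent subgroup. That cohomology is one-dimensional, and $\diag(x,y)$ acts on it by the nontrivial characters $y^2/x^2$ and $y^3/x$, respectively. So $\xi$ and $\xi^*$ restrict to nonzero equivariant homomorphisms on $\ker\rhobar$. As $W$ and $W(1)$ are irreducible and not isomorphic, $(\xi,\xi^*)$ maps $\ker\rhobar$ onto $W\oplus W(1)$.

Take $\sigma\in G_\QQ$ with $\rhobar(\sigma)=\diag(2,1)$. It has eigenvalue $1$ on both modules. After multiplying $\sigma$ by an element of $\ker\rhobar$, we have $\xi(\sigma)\notin(\sigma-1)W$ and $\xi^*(\sigma)\notin(\sigma-1)W(1)$. Chebotarev's theorem provides an auxiliary prime $q\notin Q$ at which the restrictions $\xi_q$ and $\xi^*_q$ are both nonzero.

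As a $G_q$-module, $W=\FF_\ell(1)\oplus\FF_\ell\oplus\FF_\ell(-1)$, and $q^2\not\equiv1\pmod\ell$. So the unramified classes in $H^1(G_q,W)$ come from the middle summand, and they meet $L_q$ trivially. The unramified classes in $H^1(G_q,W(1))$ form a line, which is spanned by $\xi_q^*$. Let $\zeta\in\Sel_{Q\cup\{q\}}$. The local Tate pairings of $\zeta$ and $\xi^*$ sum to zero and vanish away from $q$. So $\zeta_q$ is orthogonal to $\xi_q^*$, hence unramified, hence zero. This shows that $\Sel_{Q\cup\{q\}}$ is a subspace of $\Sel_Q$ that does not contain $\xi$. The lemma follows by iteration.
\end{proof}

\begin{lemma}
\label{la:rigid}
If $\Sel_Q=0$, then exactly one newform of level $N_Q$ lifts $\rhobar$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\QQ_\ell$, with uniformizer $\lambda$ and residue field $\FF$.

We prove existence for every $Q$ by induction, using level raising as in~\cite{DT,Taylor}. The case $Q=\emptyset$ is the modularity of $E$~\cite{TW,Wiles95}. Suppose that $g$ of level $N_Q$ lifts $\rhobar$, and let $q\notin Q$ be auxiliary. Let $B$ be the definite quaternion algebra ramified at $Q$ or at $Q\cup\{p_0\}$, whichever set has odd size. Let $Y$ and $Y'$ be the modules of $\cO$-valued functions on $X_U$, where $U$ comes from Eichler orders of reduced discriminant $N_Q$ and $qN_Q$, respectively. We localize both at the maximal ideal that $\rhobar$ defines in the algebra generated by the $\mathrm T_p$ with $p\nmid qN_Q$. They carry perfect pairings, since $\ell\nmid24$.

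The degeneracy map $\iota:Y^2\to Y'$ is injective modulo $\lambda$. Indeed, the components of an element of its kernel are invariant under $\SL_2(\QQ_q)$. They are constant by strong approximation, and so they vanish because $\rhobar$ is irreducible. If $Y^2$ and $Y'$ had the same rank, then $\iota$ and its adjoint $\iota^*$ would be isomorphisms. But
\begin{gather*}
  \iota^*\iota=\begin{pmatrix}q+1&\mathrm T_q\\\mathrm T_q&q+1\end{pmatrix}
\end{gather*}
is not invertible, because the eigenvalue of $\mathrm T_q$ on $g$ is congruent to $3\equiv q+1$. So some newform lifting $\rhobar$ has level dividing $qN_Q$ and divisible by all primes in $Q\cup\{q\}$. By~\eqref{eq:level} its level is $qN_Q$.

For uniqueness, let $\rho_1,\rho_2:G_\QQ\to\GL_2(\cO)$ reduce to $\rhobar$ and belong to different newforms of level $N_Q$. Conjugate them so that $\rho_1\equiv\rho_2\pmod{\lambda^n}$ with $n\ge1$ maximal. Then $\rho_2\equiv(1+\lambda^n\xi)\rho_1\pmod{\lambda^{n+1}}$ defines a nonzero class $\xi\in H^1(G_\QQ,W\otimes\FF)$, which is unramified outside $N_Q$.

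Let $p\mid N_Q$. The character $\delta$ in~(G2) is a quotient of $\rhobar|_{G_p}$ of order at most $2$, so it equals $\delta_p$ for both forms. The vectors $(\rho_i(\sigma)-\delta_p(\sigma))v$, with $\sigma\in G_p$ and $v\in\cO^2$, lie on a line and are not all divisible by $\lambda$. So they span a direct summand $\Lambda_i$ of rank one, and $\Lambda_1\equiv\Lambda_2\pmod{\lambda^n}$. Conjugating $\rho_2$ by a matrix congruent to $1$ modulo $\lambda^n$ does not change the class of $\xi$, and we can achieve $\Lambda_1=\Lambda_2$ in this way. Then $\rho_1$ and $\rho_2$ induce the same characters of $G_p$ on $\Lambda_1$ and on $\cO^2/\Lambda_1$, so $\xi|_{G_p}$ takes values in $W_p\otimes\FF$. Hence $\xi\in\Sel_Q\otimes\FF=0$, a contradiction.
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
Let $\ell\ge5$, and assume that $\ell\mid h(K')$ for all $K'\sim_SK$. Take $Q$ as in Lemma~\ref{la:selmer}, and let $g_0$ be the newform in Lemma~\ref{la:rigid}. Let $S'$ be the set of primes in $S$ that do not split in $K$. Let $B$ be the definite quaternion algebra ramified at $S'\cup Q$ or at $S'\cup Q\cup\{p_0\}$, whichever set has odd size. Let $U=\prod U_p$ be the adelic unit group of an Eichler order of reduced discriminant $N_Q$, with a modification at $2$ described below. We define $z\in\widehat B^\times$ by $z_p=1$ for $p\notin S$, and as follows for $p\in S$.
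\begin{enumerate}[label=(\alph*)]
\item If $p$ splits in $K$, then $U_p$ is the Iwahori subgroup, and we take $z_p=\diag(p,1)$. Every element of $U_pz_pU_p$ has unit trace and determinant of valuation $1$. So it generates $\QQ_p\times\QQ_p$.
\item If $p\in S'$ is odd, we let $\nrd z_p$ be a non-square unit if $p$ is inert in $K$, and $\nrd z_p=D$ if $p$ is ramified. Every element of $B_p$ with norm in $\nrd(z_p)\ZZ_p^{\times2}$ generates $K\otimes\QQ_p$. Indeed, by Hensel's lemma its characteristic polynomial has no simple root in $\FF_p$. In the inert case the polynomial is then irreducible modulo $p$. In the ramified case the trace is divisible by $p$, and the discriminant lies in $-D\,\ZZ_p^{\times2}$.
\item If $2\in S'$, we let $z_2$ generate a copy of $K\otimes\QQ_2$. We replace $U_2$ by $\ZZ_2^\times(1+2^e\cO_{B_2})$, with $e$ so large that every element of $z_2U_2$ also generates a copy of $K\otimes\QQ_2$.
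\end{enumerate}
For $p\in S'$ the group $U_p$ is normal in $B_p^\times$, so that $U_pz_pU_p=z_pU_p$.

Let $n_0$ be the positive integer with $\nrd z\in n_0\widehat\ZZ^\times$. Let $r\nmid N_Q$ be any prime with $rn_0\in\nrd(z_p)\ZZ_p^{\times2}$ for all odd $p\in S'$. This prescribes the Legendre symbols $\leg rp=\kappa_p$ for those $p$. Let $Z\subset\widehat B^\times$ be the double coset of the operator $[UzU]\,\mathrm T_r$. Counting fixed points on $X_U$ gives
\begin{gather}
\label{eq:trace}
  \tr\big([UzU]\,\mathrm T_r\big)
  =\sum_{\ga}\ \sum_{xU\in\QQ(\ga)^\times\backslash\Omega_\ga}\frac1{\#\big(\QQ(\ga)^\times\cap xUx^{-1}\big)},
\end{gather}
where $\Omega_\ga=\{xU:x^{-1}\ga x\in Z\}$, and $\ga$ runs through the conjugacy classes of $B^\times$ with $\Omega_\ga\ne\emptyset$. Such a $\ga$ has norm $rn_0$. So it is not central, and $K'=\QQ(\ga)$ satisfies $K'\sim_SK$ by (a)--(c). The finite ideles $\widehat K'^\times$ act on $\Omega_\ga$ with compact open stabilizers $V$. An orbit contributes
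\begin{gather*}
  \#\big(K'^\times\backslash\widehat K'^\times/V\big)\big/\#\big(K'^\times\cap V\big)
\end{gather*}
to~\eqref{eq:trace}. The numerator is a multiple of $h(K')$, and the denominator divides $12$. By our assumption, the trace is divisible by $\ell$.

On the other hand, let $\tau_\pi$ be the trace of $[UzU]$ on $\pi^U$, which is an algebraic integer. Put $\rhobar_\pi=\rhobar_g$ if $\pi$ is the transfer of $g$, and $\rhobar_\pi=\eta\oplus\eta\omega$ if $\pi=\eta\circ\nrd$. We have shown that
\begin{gather*}
  \prod_{2\ne p\in S'}\Big(1+\kappa_p\leg rp\Big)\sum_\pi\tau_\pi\tr\rhobar_\pi(\mathrm{Frob}_r)=0
  \qquad\text{in }\overline\FF_\ell
\end{gather*}
for all primes $r\nmid N_Q$. By Chebotarev's theorem, $\sum_{\pi,\chi}\pm\tau_\pi\tr(\rhobar_\pi\otimes\chi)$ vanishes on $G_\QQ$, where $\chi$ runs through the products of the characters $\leg{\cdot}{p}$ for odd $p\in S'$. Traces of distinct irreducible representations over $\overline\FF_\ell$ are linearly independent. Hence
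\begin{gather}
\label{eq:multiplicity}
  \sum_{(\pi,\chi)\,:\,\rhobar_\pi\otimes\chi\,\cong\,\rhobar}\pm\tau_\pi=0\qquad\text{in }\overline\FF_\ell.
\end{gather}

Consider a pair in this sum with $\pi^U\ne0$. Then $\pi$ is the transfer of a newform $g$. Its level is divisible by the primes in $S'\cup Q$, and the odd part of the level divides $N_Q$. For odd $p\in S'$, both $\rhobar_g|_{I_p}$ and $\rhobar|_{I_p}$ have constituents $\omega$ and $1$. If $\chi$ were ramified at $p$, then $\omega|_{I_p}=\chi|_{I_p}$ would have order $2$, which is impossible for $\ell\ge5$. So $\chi=1$, and $g$ lifts $\rhobar$.

It follows that $\rho_g(I_2)$ is a pro-$\ell$ group. It is thus topologically generated by an element that is conjugate to its own square. The eigenvalues $\zeta^{\pm1}$ of this element reduce to $1$ and satisfy $\zeta^2\in\{\zeta,\zeta^{-1}\}$. Then $\zeta^3=1$, and so $\zeta=1$. Hence $I_2$ acts unipotently, and $4\nmid N_g$ by~(G1). Together with~\eqref{eq:level}, this gives $N_g=N_Q$ and $g=g_0$.

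So~\eqref{eq:multiplicity} has a single term, given by the transfer $\pi$ of $g_0$. By Section~\ref{ssec:newforms}, $\pi^U$ is a line and $\tau_\pi=\pm1$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:odd}, \ref{thm:pure}, and~\ref{thm:finite}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Put $w(x)=\sum_ic_i\phi_S(t_ix)$. Since $\Phi$ is pure, the fields $K_{t_ix}$ all equal one field $K$, say of discriminant $-D$, and $\phi_p(t_ix)$ is independent of $i$ for $p\notin S$. Hence
\begin{gather}
\label{eq:pure}
  \Phi(x)=H(D)\,w(x)\prod_{p\notin S}\phi_p(t_1x).
\end{gather}
By Proposition~\ref{prop:gcd}, $H(D)$ is an integral multiple of $g_S(K)$. So the stated condition is sufficient.

Conversely, let $\Phi$ vanish modulo $m$ on $a\ZZ+b$. Fix a positive $x$ in this progression, and let $K'\sim_SK$ have discriminant $-D'$. Then $t_1D'/x$ is a square in $\QQ_p$ for all $p\in S$. Multiplying $t_1D'$ by suitable even powers of the primes in $S$, we obtain a positive integer $x'$ with
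\begin{gather*}
  K_{t_1x'}=K',\qquad x'\in x\,\ZZ_p^{\times2}\ \text{ for }p\in S,\qquad\phi_p(t_1x')=1\ \text{ for }p\notin S.
\end{gather*}
In particular $x'\equiv bu^2\pmod a$ for some $u>0$ co-prime to $2aT$. As $\Phi^u=\pm\Phi$, Theorem~\ref{thm:square}(ii) and~\eqref{eq:pure} give
\begin{gather*}
  H(D')\,w(x)=\Phi(x')\equiv0\pmod m.
\end{gather*}
This holds for all $K'\sim_SK$, so $g_S(K)w(x)\equiv0\pmod m$ by Proposition~\ref{prop:gcd}.

Under the hypotheses of the last assertion, $a\ZZ+b\subset b\,\ZZ_p^{\times2}$ for all $p\in S$. So $g_S(K_x)\phi_S(x)$ is constant on the progression. By Theorem~\ref{thm:square}(i), omitting finitely many terms does not affect a congruence. The formula now follows by applying the criterion to $\Phi=6H$ and all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The conditions are sufficient by~\eqref{eq:formula}, since $H(D)$ is an integer apart from $H(3)=\frac13$ and $H(4)=\frac12$.

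Assume~\eqref{eq:linear}. By Theorem~\ref{thm:square}(i) and~(iii), we have $c\equiv0\pmod m$, and every pure part $\Phi$ of every homogeneous part vanishes modulo the odd number $m$. Let $x$ be a positive element of its progression. By definition, $g_S(K)$ has non-positive order at every odd prime. So Theorem~\ref{thm:pure} gives $w(x)\equiv0\pmod m$, and therefore
\begin{gather*}
  \sum_ic_i\,\phi(t_ix)=w(x)\prod_{p\notin S}\phi_p(t_1x)\equiv0\pmod m.
\end{gather*}
If $K_{t_1x}=\QQ(\sqrt{-3})$, then the left hand side is the integer $3\Phi(x)$, which is divisible by $3m$ when $3\mid m$. For given $n$, all terms of a pure part belong to the same field. So the sum in~\eqref{eq:formal} is a sum of expressions of the kind just treated.
\end{proof}

We record the case considered in~\cite{BRR22}. Write $a_p$ for the $p$-part of $a$.

\begin{corollary}
\label{cor:prime}
Let $\ell>3$ be a prime. Then $H$ vanishes modulo $\ell$ on $a\ZZ+b$ if and only if there is a prime $p\mid a$ such that $\ell\mid\phi_p(x)$ for all positive $x\in a_p\ZZ+b$. If in addition $-b$ is a square modulo $a$, then $p=\ell$ and $\ell\mid b$.
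\end{corollary}

\begin{proof}
Sufficiency follows from~\eqref{eq:formula}. If there is no such $p$, then for every $p\mid2a$ there is a positive $x_p\in a_p\ZZ+b$ with $\ell\nmid\phi_p(x_p)$; for odd $a$ take $x_2=3$. The Chinese Remainder Theorem yields a positive $x\in a\ZZ+b$ with $\ell\nmid\phi_S(x)$, and Theorem~\ref{thm:pure} rules out a congruence. If $-b$ is a square modulo $a$, then $a_p\ZZ+b$ contains a positive $x$ with $-x\in\QQ_p^{\times2}$. For this $x$ we have $\phi_p(x)=f_p$, so $p=\ell$ divides $x$, and hence $b$.
\end{proof}

For the last theorem we place a minimal counterexample in a holomorphic modular form whose level is small compared with the counterexample.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $x_0$ is the least positive element of $a\ZZ+b$ with $\Phi(x_0)\not\equiv0\pmod m$. Put $N=4aT$ and $M=4Tx_0$. All implied constants below are effective and depend only on $\varepsilon>0$.

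The symbols $\leg{-t_ix_0}{\cdot}$ define odd real Dirichlet characters modulo $M$. The group $\mathcal X$ that they generate has order $\ll M^\varepsilon$, since it lies in the group generated by $\leg{-x_0}{\cdot}$ and $\leg p\cdot$ for $p\mid T$. Burgess~\cite{Burgess} proved that $\sum_{k\le Y}\chi(k)\ll Y^{2/3}M^{1/9+\varepsilon}$ for primitive non-principal characters of conductor at most $M$. M\"obius inversion extends this to all non-principal characters modulo $M$. So the number of positive $k\le Y$ with $\chi(k)=\chi(-1)$ for all $\chi\in\mathcal X$ is
\begin{gather*}
  \frac1{\#\mathcal X}\sum_{\chi\in\mathcal X}\chi(-1)\sum_{k\le Y}\chi(k)
  =\frac Y{\#\mathcal X}\prod_{p\mid M}\Big(1-\frac1p\Big)+O\big(Y^{2/3}M^{1/9+\varepsilon}\big).
\end{gather*}
Hence there is a positive integer $k$ co-prime to $M$ with
\begin{gather}
\label{eq:nonresidue}
  k\ll M^{1/3+\varepsilon}\qquad\text{and}\qquad\leg{-t_ix_0}{k}=-1\quad\text{for all }i.
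\end{gather}

Let $\mathrm U_t$ be the usual operator that moves the Fourier term of index $tx$ to index $x$. By the computation in~\cite[Proposition~1.5]{Shimura}, $G=\sum_ic_i\mathrm U_{t_i}E_{3/2}$ transforms with weight $\frac32$ under $\Ga_1(4T)$. Let $F$ be the part of its Fourier series supported on
\begin{gather*}
  \mathcal A=\big\{x\in a\ZZ+b\,:\,\leg xk=\leg{x_0}k\big\}.
\end{gather*}
By~\eqref{eq:nonresidue}, no $-t_ix$ with $x\in\mathcal A$ is a square. So $F=\sum_{0<x\in\mathcal A}\Phi(x)e^{2\pi ix\tau}$ is holomorphic.

The function $F$ is a linear combination of the translates $G(\tau+j/ak)$, for $j$ modulo $ak$. A matrix in $\Ga=\Ga_0(N^2k^2)\cap\Ga_1(N)$ with lower right entry $d$ sends the $j$th translate to the $jd^2$th, by the usual calculation for twists (compare~\cite[Lemma~3.6]{Shimura}). Since $\mathcal A$ is stable under multiplication by $d^2$ modulo $ak$, we conclude that $F$ is a holomorphic modular form of weight $\frac32$ for $\Ga$. The index of $\Ga$ in $\SL_2(\ZZ)$ is $\ll N^3k^{2+\varepsilon}$.

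The product $6F(\tau)\sum_{n\in\ZZ}e^{2\pi in^2\tau}$ has weight $2$ for $\Ga$ and integral Fourier coefficients. By the choice of $x_0$, some prime power divides all its coefficients of index less than $x_0$, but not the one of index $x_0$. Sturm's theorem~\cite{Sturm} states that a prime divides all coefficients of such a form once it divides those of index at most $[\SL_2(\ZZ):\Ga]/6$. This extends to prime powers by repeated division. Therefore
\begin{gather*}
  x_0\ll N^3k^{2+\varepsilon}\ll N^3(Nx_0)^{2/3+3\varepsilon}
\end{gather*}
for small $\varepsilon$. Fixing a sufficiently small $\varepsilon$, we obtain $x_0\le C(aT)^{12}$.
\end{proof}

\end{document}
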